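\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Walg}{\mathcal{W}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Grk}{\operatorname{Grk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\title{Goldie ranks of primitive ideals and ranks of equivariant modules}
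\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\J$ be a primitive ideal in the enveloping algebra of a semisimple Lie
algebra, and let $V$ be a corresponding irreducible module over a finite
W-algebra. Losev and Panin proved that $\Grk(\J)\leqslant \dim V/d_V$, where
$d_V$ is the GCD of the dimensions of certain projective representations.
We give a short proof, which also shows that $d_V\Grk(\J)$ divides $\dim V$.
\end{abstract}
\maketitle
\markright{GOLDIE RANKS AND EQUIVARIANT MODULES}

\section{Introduction}
The purpose of this paper is to give a simple proof of the Losev--Panin bound
for the Goldie ranks of primitive ideals.

Let $G$ be a simply connected semisimple algebraic group over $\C$, with Lie
algebra $\g$, and put $\U:=U(\g)$. Fix a primitive ideal $\J\subset\U$.
By Goldie's theorem, the ring of fractions of $\U/\J$ has the form
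$\operatorname{Mat}_k(D)$ for a skew-field $D$. The number $\Grk(\J):=k$ is
the {\it Goldie rank} of $\J$.

The associated variety of $\J$ is the closure of a nilpotent orbit $\Orb$.
Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\Orb$, and let $\Walg$
be its finite W-algebra, \cite{Premet1}. The group $Q:=Z_G(e,h,f)$ acts
rationally on the algebra $\Walg$. Losev showed in \cite[Section 1.2]{HC}
that $\J$ determines a finite $Q$-orbit of isomorphism classes of finite
dimensional irreducible $\Walg$-modules. We fix a module $V$ in this orbit.

\subsection{Known results}
The inequality $\Grk(\J)\leqslant\dim V$ is due to Losev, \cite{W_quant}.
Using reduction modulo $p$, Premet showed that $\Grk(\J)$ divides $\dim V$,
\cite[Theorem A]{Premet_Goldie}. The two numbers agree in type A but can
differ in type C, see \cite[Section 1.3]{Premet_Goldie}.

Losev and Panin found a source for this discrepancy. Let $Q_V\subset Q$ be
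the stabilizer of the class of $V$. By Schur's lemma, the algebraic group
$$\widetilde{Q}_V:=\{(q,u)\in Q\times\operatorname{GL}(V)\mid
u(av)=q(a)u(v)\text{ for all }a\in\Walg,\ v\in V\}$$
is a central extension of $Q_V$ by $\C^\times$. Its class $\psi$ is the Schur
multiplier of $V$. Projective representations of $Q_V$ with multiplier $\psi$
are the finite dimensional rational representations of $\widetilde{Q}_V$ in
which each $z\in\C^\times$ acts by the scalar $z$.

\begin{defi}[\cite{LP}]
We write $d_V$ for the GCD of the dimensions of all such representations.
\end{defi}

The main theorem of \cite{LP} states that $\Grk(\J)\leqslant\dim V/d_V$.
Its proof has two halves. One identifies $d_V$ with the index of an Azumaya
algebra on a cover of $\Orb$, by means of Severi--Brauer varieties and
Merkurjev's theorem on equivariant K-theory, \cite{Me}. The other quantizes
this Azumaya algebra by means of jet bundles, and then applies Warfield's
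inequality for Goldie ranks. We know of no other proof in the literature.

\subsection{Main result}
We prove the following statement, which contains both the Losev--Panin
inequality and Premet's divisibility theorem.

\begin{Thm}\label{Thm:main}
The product $d_V\Grk(\J)$ divides $\dim V$. In particular,
$\Grk(\J)\leqslant\dim V/d_V$.
\end{Thm}

The proof needs none of the tools just listed and no result of \cite{LP} or
\cite{Premet_Goldie}. Apart from textbook facts, it uses only the basic
properties of the restriction functor $\bullet_\dagger$ of \cite{HC}, which
underlies the correspondence between $\J$ and $V$. These properties, stated in
Section \ref{SS_W}, involve neither Goldie ranks nor Schur multipliers.

\subsection{Ideas of proof and structure of the paper}
There are two steps. In Section \ref{S_rank} we show that the ranks of
$G$-equivariant $\U/\J$-modules have GCD $1$. For this we find a left ideal
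of rank $1$ that is stable under a Borel subgroup $B$, and induce its twists
by characters from $B$ to $G$. In Section \ref{S_div} we observe that an
equivariant module $M$ yields a projective representation
$\Hom_\Walg(M_\dagger,V)$ with multiplier $\psi$ and of dimension
$\rk(M)\dim V/\Grk(\J)$. The theorem follows at once.

The idea of trading arbitrary modules for integer combinations of equivariant
ones comes from \cite{LP}, where it is applied to the Azumaya algebra. What
shortens our proof is that we apply it to $\U/\J$ itself, so nothing has to
be quantized, and only to ranks, so a count of dimensions replaces K-theory.

Several ingredients are borrowed. Lemma \ref{Lem:additive} is a standard
additivity argument, compare with \cite{JS}. Degeneration to a $B$-stable
object is a familiar device, used for algebraic cycles in \cite{FMSS}.
Lemma \ref{Lem:Weyl} is a numerical form of the classical fact that line
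bundles generate $K_0(G/B)$, see \cite{Pittie,Steinberg}; we prove it directly.
Finally, $\bullet_\dagger$ was already used to study Goldie ranks in
\cite{W_dim}, for integral central characters.

\section{Ranks of equivariant modules}\label{S_rank}

\subsection{Main result on ranks}
Put $R:=\U/\J$ and $k:=\Grk(\J)$, and let $F\cong\operatorname{Mat}_k(D)$ be
the ring of fractions of $R$. All $R$-modules below are finitely generated
left modules. The {\it rank} $\rk(M)$ of an $R$-module $M$ is the length of
the $F$-module $F\otimes_RM$. Thus $\rk(R)=k$.

The group $G$ acts on $R$ by the adjoint action. An $R$-module $M$ is
{\it equivariant} if it is equipped with a rational $G$-action such that the
map $R\otimes M\rightarrow M$ is $G$-equivariant.

\begin{Thm}\label{Thm:rank}
The number $1$ is an integer linear combination of ranks of equivariant
$R$-modules.
\end{Thm}

We prove this in Section \ref{SS_completion}, after three lemmas.

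\subsection{Additive functions}
\begin{Lem}\label{Lem:additive}
Let $\phi$ be a function from $R$-modules to $\mathbb{R}_{\geqslant0}$ that
is additive on short exact sequences. Then $\phi(M)=\phi(R)\rk(M)/k$ for
all $M$.
\end{Lem}
\begin{proof}
If $s\in R$ is regular, then $Rs\cong R$, so $\phi(R/Rs)=0$. A module $N$ with
$F\otimes_RN=0$ is a quotient of a finite direct sum of modules of the form
$R/Rs$. Hence $\phi(N)=0$.

Now suppose that $F\otimes_RN\cong F\otimes_RN'$. Identify these two
$F$-modules, and let $N''$ be the sum of the images of $N$ and $N'$. The
kernels and cokernels of the maps $N\rightarrow N''\leftarrow N'$ are killed
by $F\otimes_R\bullet$, so $\phi(N)=\phi(N'')=\phi(N')$. Apply this to
$N=M^{\oplus k}$ and $N'=R^{\oplus\rk(M)}$.
\end{proof}

Let $R_0\subset R_1\subset\ldots$ be the PBW filtration of $R$. Its terms are
finite dimensional and $G$-stable, and $\gr R$ is a quotient of $S(\g)$.
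An exhaustive module filtration $M_0\subset M_1\subset\ldots$ on $M$ is
{\it good} if $\gr M$ is finitely generated over $\gr R$. In this case
$\dim M_n$ is a polynomial in $n$ for $n\gg0$, of degree at most that of
$\dim R_n$. Any two good filtrations differ by a bounded shift, and a good
filtration induces good filtrations on submodules and quotients, see
\cite[Chapters 6, 7]{KL}. So $\lim_n\dim M_n/\dim R_n$ depends only on $M$
and is additive. By Lemma \ref{Lem:additive},
\begin{equation}\label{eq:growth}
\rk(M)=k\lim_{n\rightarrow\infty}\frac{\dim M_n}{\dim R_n}
\end{equation}
for every good filtration on $M$.

\subsection{$B$-stable left ideals}
Fix a Borel subgroup $B\subset G$.

\begin{Lem}\label{Lem:Borel}
The algebra $R$ contains a $B$-stable left ideal of rank $1$.
\end{Lem}
\begin{proof}
Let $s^{-1}a$, with $s,a\in R$, generate a minimal left ideal of $F$. Then
$\rk(Ra)=1$. Choose $l$ with $a\in R_l$, and set
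$$Y:=\{[b]\in\mathbb{P}(R_l)\mid \dim R_nb\leqslant\dim R_na
\text{ for all }n\}.$$
This set contains $[a]$ and is $G$-stable. It is closed, because $\dim R_nb$
is the rank of a linear map $R_n\rightarrow R_{n+l}$ that depends linearly on
$b$. By Borel's fixed point theorem, $B$ fixes a point $[b]\in Y$. The left
ideal $Rb$ is then $B$-stable. Formula (\ref{eq:growth}), applied to the good
filtrations $R_nb$ and $R_na$, gives $\rk(Rb)\leqslant1$. Since $Fb\neq0$,
equality holds.
\end{proof}

\subsection{Weyl's polynomial}
Let $T\subset B$ be a maximal torus, $\Lambda$ its character lattice and $W$
the Weyl group. We declare the roots of $B$ to be negative. Since $G$ is
simply connected, the fundamental weights $\omega_1,\ldots,\omega_r$ form a
basis of $\Lambda$. Put $\rho:=\omega_1+\ldots+\omega_r$. For
$\lambda\in\Lambda$ and $y\in T$, set
$$P(\lambda):=\prod_{\alpha>0}
\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle},
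\qquad \Delta_\lambda(y):=\sum_{w\in W}\sgn(w)y^{w\lambda}.$$
We use two facts from the proof of Weyl's formulas. The $\Delta_\lambda$ with
$\lambda$ strictly dominant form a basis of the $W$-anti-invariants in
$\Z[\Lambda]$. Also, for every $\lambda\in\Lambda$, the ratio
$\Delta_{\lambda+\rho}(y)/\Delta_\rho(y)$ tends to $P(\lambda)$ as
$y\rightarrow1$.

\begin{Lem}\label{Lem:Weyl}
There are integers $c_\nu$, $\nu\in\Lambda$, almost all zero, such that
$\sum_\nu c_\nu P(\lambda+\nu)=1$ for all $\lambda\in\Lambda$.
\end{Lem}
\begin{proof}
We combine two classical tools, the Bezoutian determinant and the Jacobian of
the fundamental invariants $\sigma_i(x):=\sum_{\mu\in W\omega_i}x^\mu$.
These are Laurent polynomials over $\Z$ in the coordinates
$x_j:=x^{\omega_j}$ on $T$. So there are Laurent polynomials $a_{ij}(x,y)$
over $\Z$ with
\begin{equation}\label{eq:Bezout}
\sigma_i(x)-\sigma_i(y)=\sum_{j=1}^r a_{ij}(x,y)(x_j/y_j-1),
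\qquad i=1,\ldots,r.
\end{equation}
Write $\Phi(x,y):=\det(a_{ij}(x,y))=\sum_\nu C_\nu(y)x^\nu$, and put
$c_\nu:=C_\nu(1)\in\Z$.

Differentiating (\ref{eq:Bezout}) at $x=y$ gives
$a_{ij}(y,y)=y_j\,\partial\sigma_i/\partial y_j$. Hence
$$\Phi(y,y)=\sum_{\mu_1\in W\omega_1,\ldots,\mu_r\in W\omega_r}
\det(\mu_1,\ldots,\mu_r)\,y^{\mu_1+\ldots+\mu_r},$$
where the determinants are taken in the basis $\omega_1,\ldots,\omega_r$.
This sum is anti-invariant, all its exponents are $\leqslant\rho$ in the
dominance order, and $y^\rho$ has coefficient $1$. The only strictly dominant
weight $\leqslant\rho$ is $\rho$. Therefore $\Phi(y,y)=\Delta_\rho(y)$.

Let $y\in T$ have trivial stabilizer in $W$, and let $w\neq1$. For $x=wy$,
equation (\ref{eq:Bezout}) says that the matrix $(a_{ij})$ kills a nonzero
vector. Therefore $\Phi(wy,y)=0$. It follows that
$$\sum_\nu C_\nu(y)\Delta_{\lambda+\nu+\rho}(y)
=\sum_{w\in W}\sgn(w)\Phi(wy,y)(wy)^{\lambda+\rho}
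=\Delta_\rho(y)y^{\lambda+\rho}.$$
Divide by $\Delta_\rho(y)$ and let $y\rightarrow1$.
\end{proof}

\subsection{Completion of the proof}\label{SS_completion}
Let $X:=G/B$, and let $\Str(\lambda)$ be the line bundle
$G\times^B\C_\lambda$. Then $\Str(\rho)$ is ample. By the Borel--Weil--Bott
theorem, \cite{Bott}, the Euler characteristic $\chi(\Str(\lambda))$ equals
$P(\lambda)$ for all $\lambda\in\Lambda$. We write $\mathcal{F}(\lambda)$ for
$\mathcal{F}\otimes\Str(\lambda)$.

\begin{proof}[Proof of Theorem \ref{Thm:rank}]
Let $L$ be a left ideal as in Lemma \ref{Lem:Borel}, with the good filtration
$L_n:=L\cap R_n$. Let $\Lb_n:=G\times^BL_n$. We view it as the subbundle of
$X\times R_n$ with fiber $g(L_n)$ over $gB$.

{\it Step 1}. For $\mu\in\Lambda$, put $E_\mu:=H^0(X,\Str(\mu))$. Elements of
the free equivariant module $R\otimes E_\mu$ are $R$-valued sections of
$\Str(\mu)$. Let $M^\mu$ consist of the sections whose value at every point
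$gB$ lies in $g(L)\otimes\Str(\mu)|_{gB}$. This subspace is $G$-stable, and
it is an $R$-submodule because each $g(L)$ is a left ideal. As $R$ is
Noetherian, $M^\mu$ is finitely generated. The filtration it inherits from
$R\otimes E_\mu$ is good, and its terms are
$$M^\mu_n:=M^\mu\cap(R_n\otimes E_\mu)=H^0(X,\Lb_n(\mu)).$$

{\it Step 2}. Consider $\mathcal{G}:=\bigoplus_{n\geqslant0}\Lb_n/\Lb_{n-1}$,
where $\Lb_{-1}=0$. This is a sheaf of ideals in $\Str_X\otimes\gr R$, with
fiber $g(\gr L)$ over $gB$. So it can be regarded as a coherent sheaf on
$X\times\operatorname{Spec}(\gr R)$, a projective scheme over the Noetherian
ring $\gr R$. Take $c_\nu$ as in Lemma \ref{Lem:Weyl}. By Serre's vanishing
theorem, \cite[Proposition III.5.3]{Ha}, there is an integer $m$ such that
the finitely many sheaves $\mathcal{G}(m\rho+\nu)$ with $c_\nu\neq0$ have no
higher cohomology. The same then holds for their direct summands
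$(\Lb_n/\Lb_{n-1})(m\rho+\nu)$ and, by induction on $n$, for
$\Lb_n(m\rho+\nu)$. Note that $m$ does not depend on $n$.

{\it Step 3}. The bundle $\Lb_n$ has a filtration with quotients
$\Str(\beta)$, where $\beta$ runs over the weights of $L_n$, counted with
multiplicities. So, for every $n$,
$$\sum_\nu c_\nu\dim M_n^{m\rho+\nu}
=\sum_\nu c_\nu\,\chi(\Lb_n(m\rho+\nu))
=\sum_\beta\sum_\nu c_\nu P(\beta+m\rho+\nu).$$
By Lemma \ref{Lem:Weyl}, the right hand side is $\dim L_n$. Now
(\ref{eq:growth}) gives $\sum_\nu c_\nu\rk(M^{m\rho+\nu})=\rk(L)=1$.
\end{proof}

\begin{Ex}
Let $G=\operatorname{SL}_2$, so that $\Lambda=\Z$ and $P(\lambda)=\lambda+1$.
Here $\Phi(x,y)=y-x^{-1}$, and Lemma \ref{Lem:Weyl} reads
$P(\lambda)-P(\lambda-1)=1$. If $R=\End(\C^k)$, then $M^\mu$ has rank
$\mu-k+2$ for $\mu\geqslant k-1$. For $k=2$, every
$\operatorname{PGL}_2$-equivariant $R$-module has even rank, so it is
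essential that $G$ be simply connected.
\end{Ex}

\section{Divisibility for Goldie ranks}\label{S_div}

\subsection{W-algebras}\label{SS_W}
For an $R$-module $M$ with a good filtration, $\gr M$ is supported on
$\overline{\Orb}$. Let $\mult(M)$ be the length of its stalk at the generic
point of $\overline{\Orb}$. This number is independent of the filtration and
is additive on short exact sequences.

An equivariant $R$-module $M$ becomes a Harish-Chandra $\U$-bimodule if we put
$v\xi:=\xi v-\xi_Mv$ for $v\in M$ and $\xi\in\g$, where $\xi\mapsto\xi_M$ is
the differential of the $G$-action. So we can apply the functor
$\bullet_\dagger$ of \cite{HC} to $M$. This functor also sends two-sided
ideals of $\U$ to two-sided ideals of $\Walg$, preserving inclusions.
Let $V=V_1,\ldots,V_t$ be the $Q$-orbit corresponding to $\J$. We need the
following facts.

\begin{itemize}
\item[(a)] $M_\dagger$ is a finite dimensional $\Walg$-bimodule with a
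rational $Q$-action for which the multiplication maps are $Q$-equivariant.
Moreover, $\dim M_\dagger=\mult(M)$.
\item[(b)] $R_\dagger=\Walg/\J_\dagger$, and $\J_\dagger M_\dagger=0$.
\item[(c)] $\J_\dagger=\bigcap_i\operatorname{Ann}_\Walg(V_i)$, so that
$\Walg/\J_\dagger=\bigoplus_{i=1}^t\End(V_i)$.
\end{itemize}

Here (a) and (b) are contained in \cite[Theorem 1.3.1]{HC}, parts (1), (2)
and (4); the last of these says that $\bullet_\dagger$ commutes with taking
left annihilators. Statement (c) is \cite[Theorem 1.2.2]{HC} applied to the
$Q$-stable ideal $\bigcap_i\operatorname{Ann}_\Walg(V_i)$. From now on we
regard $M_\dagger$ only as a left $\Walg$-module with a $Q$-action.

\subsection{Multiplicity spaces}
\begin{Prop}\label{Prop:mult}
Let $M$ be an equivariant $R$-module. Then $\Hom_\Walg(M_\dagger,V)$ is a
projective representation of $Q_V$ with multiplier $\psi$, and its dimension
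is $\rk(M)\dim V/k$.
\end{Prop}
\begin{proof}
An element $(q,u)\in\widetilde{Q}_V$ sends a $\Walg$-linear map
$\theta:M_\dagger\rightarrow V$ to $u\circ\theta\circ q^{-1}$, which is again
$\Walg$-linear. This action is rational, and $z\in\C^\times$ acts by $z$.
This proves the first claim.

By (b) and (c), $M_\dagger$ is a direct sum of copies of $V_1,\ldots,V_t$.
By (a), it is isomorphic to its twist by any element of $Q$. Since $Q$
permutes the $V_i$ transitively, they all occur with the same multiplicity
$p:=\dim\Hom_\Walg(M_\dagger,V)$. Hence
$$\mult(M)=tp\dim V,\qquad \mult(R)=t(\dim V)^2.$$
Lemma \ref{Lem:additive} with $\phi=\mult$ now gives $p=\rk(M)\dim V/k$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
By Theorem \ref{Thm:rank}, there are equivariant $R$-modules $M^j$ and
integers $c_j$ with $\sum_jc_j\rk(M^j)=1$. By Proposition \ref{Prop:mult},
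$$\frac{\dim V}{\Grk(\J)}=\sum_jc_j\dim\Hom_\Walg(M^j_\dagger,V),$$
and every dimension on the right is divisible by $d_V$.
\end{proof}

\begin{Rem}
The proof shows that $\dim V/\Grk(\J)$ equals the GCD of the dimensions of
the spaces $\Hom_\Walg(M_\dagger,V)$, taken over all equivariant $M$.
Losev and Panin conjecture that $\Grk(\J)=\dim V/d_V$, at least for classical
$\g$. Equivalently, these particular projective representations should
suffice to compute $d_V$. We do not address that conjecture here.
\end{Rem}

\begin{Rem}
The bound in \cite{LP} is also phrased in terms of the index of the Azumaya
algebra $A:=G\times^H\End(V)$ on $G/H$, where $H$ is the preimage of $Q_V$
under $Z_G(e)\twoheadrightarrow Q$. That form follows from Theorem
\ref{Thm:main} without the equality $\ind(A)=d_V$ proved there. Indeed, if
$V'$ has multiplier $\psi$, then $G\times^H\Hom(V',V)$ is an $A$-module and a
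vector bundle of rank $\dim V\dim V'$. Over the generic point, the simple
$A$-module has dimension $\ind(A)\dim V$. So $\ind(A)$ divides every
$\dim V'$, hence it divides $d_V$. Therefore $\ind(A)\Grk(\J)$ divides
$\dim V$.
\end{Rem}

\end{document}
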